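\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{Re}\,}
\numberwithin{equation}{section}

\begin{document}
\title{A note on Ingham's inequality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 42C15, 41A05, 11H60, 52C17}
\keywords{Ingham's inequality, interpolation, one-sided approximation, Mellin transform, transference theorems}

\begin{abstract}
Let $R_d$ denote the critical radius beyond which exponentials with $1$-separated frequencies in $\R^d$ always satisfy Ingham's inequality on a ball. We prove that $R_d\le(1/\pi^2+o(1))\,d$. This improves the bound of Baiocchi, Komornik and Loreti by the factor $2/\pi$. We also show that $1/\pi^2$ is the exact limit of the method, and we give consequences for the covering radius of a dual lattice and for multivariate Vandermonde matrices.
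\end{abstract}

\maketitle

\section{Introduction}

Let $B(R)$ denote the closed Euclidean ball of radius $R$ centered at the origin of $\R^d$, and call a set $\Lambda\subset\R^d$ \emph{$\delta$-separated} if $|x-y|\ge\delta$ for all distinct $x,y\in\Lambda$. Let $R_d$ be the infimum of the radii $R$ for which there is a constant $c=c(d,R)>0$ such that
\begin{equation}\label{Ingham}
\int_{B(R)}\Big|\sum_{x\in\Lambda}a_x\,e^{2\pi i x\cdot\xi}\Big|^2\dd\xi\ \ge\ c\sum_{x\in\Lambda}|a_x|^2
\end{equation}
for every finite $1$-separated set $\Lambda$ and all complex numbers $a_x$. By dilation, an inequality of this form holds for $\delta$-separated sets whenever $\delta R>R_d$. The number $R_d$ is the bandwidth needed to interpolate square-summable data on an arbitrary $1$-separated set. It appears in control theory \cite{KL}, and it is closely related to the diffraction limit in super-resolution \cite{CM}.

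\smallskip

In 1936, Ingham \cite{I} proved that $R_1=\frac12$. Kahane \cite{K} showed that $R_d$ is finite in every dimension. Using the first Dirichlet eigenfunction of the ball, Baiocchi, Komornik and Loreti \cite{BKL} obtained
\begin{equation}\label{BKL}
R_d\le\frac{j_{d/2-1}}{\pi}=\Big(\frac1{2\pi}+o(1)\Big)d,
\end{equation}
where $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. We know of no previous improvement of the constant $1/(2\pi)$. Linear growth in $d$ is correct, as observed by Olevskii and Ulanovskii \cite{OU}. Indeed, if $v_d$ is the volume of $B(1)$, then a maximal $1$-separated set has density at least $1/v_d$. Landau's theorem \cite{L} bounds this density by $v_dR^d$ for every $R>R_d$, so that
\begin{equation}\label{lower}
R_d\ge v_d^{-2/d}=\Big(\frac1{2\pi e}+o(1)\Big)d.
\end{equation}
We prove the following theorem.

\begin{theorem}\label{thm1}
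As $d\to\infty$, we have
\[
R_d\le\Big(\frac1{\pi^2}+o(1)\Big)d.
\]
\end{theorem}

The constant $0.1591\ldots$ in \eqref{BKL} is thus replaced by $0.1013\ldots$, while the constant in \eqref{lower} is $0.0585\ldots$. We do not close the remaining gap, and the true asymptotic behavior of $R_d/d$ is left open.

\smallskip

The proof of \eqref{BKL} replaces the characteristic function of $B(R)$ by a minorant $\widehat h$ of exponential type, so that $h$ vanishes at all nonzero differences of points of $\Lambda$. We allow $h$ to be nonzero at these differences. The resulting off-diagonal terms are controlled by a second function $g$, of the kind used by Cohn and Elkies \cite{CE} for sphere packings, which is tested against the moduli $|a_x|$. The closest precedent known to us concerns lattices: Aggarwal and Stephens-Davidowitz \cite{AS} improved a transference theorem of Banaszczyk \cite{B} by combining a Gaussian test function with packing bounds.

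To build $g$ and $h$ we perturb the Mellin transform of a Gaussian. This idea, the leading-order form of the perturbation, and the saddle-point analysis that goes with it come from OpenAI's determination of the exponential rate of the Cohn--Elkies bound \cite{O}. Here we also insert poles into the Mellin transform. They give $g$, $\widehat g$ and $\widehat h$ explicit power tails, while leaving $h$ much smaller than $|g|$. All the estimates that we need are proved below.

\smallskip

In Section \ref{limit}, we show that no choice of $g$ and $h$ yields a constant smaller than $1/\pi^2$. In Section \ref{lattices}, we specialize to lattices, and Section \ref{examples} contains some examples.

\section{Majorants and minorants}

For $f\in L^1(\R^d)$, we write
\[
\widehat f(\xi)=\int_{\R^d}f(x)\,e^{-2\pi i x\cdot\xi}\dd x.
\]
We call $f$ \emph{admissible} if it is real, even and continuous, and both $f$ and $\widehat f$ are integrable. This section is devoted to the following lemma.

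\begin{lemma}\label{Lem2}
Let $\eta>0$. For all sufficiently large $d$, there are a radius $0<r\le(1/\pi+\eta)\sqrt d$ and radial admissible functions $g$ and $h$ on $\R^d$ with the following properties:
\begin{enumerate}
\item[(i)] $h(0)=1$ and $g(0)\le\eta$;
\smallskip
\item[(ii)] $|h(x)|\le-g(x)$ for $|x|\ge r$;
\smallskip
\item[(iii)] $\widehat h(\xi)\le0$ for $|\xi|\ge r$;
\smallskip
\item[(iv)] $\widehat g(\xi)\ge0$ for all $\xi$;
\smallskip
\item[(v)] each of $g$, $h$, $\widehat g$, $\widehat h$ is $O\big((1+|x|)^{-d-1}\big)$, with a constant depending on $d$ and $\eta$.
\end{enumerate}
\end{lemma}

Throughout, we put
\[
\lambda=\frac d2,\qquad u=\pi|x|^2,\qquad \psi=\frac{\Gamma'}{\Gamma},\qquad \mathrm{d}\nu(y)=\frac{\mathrm{d}y}{y\,(1-e^{-y})}\quad(y>0).
\]
For $\sigma>0$ and real $t$, we have the classical formulas
\begin{equation}\label{D}
D_\sigma(t):=\log\frac{\Gamma(\sigma)}{|\Gamma(\sigma+it)|}
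=\frac12\sum_{k=0}^\infty\log\Big(1+\frac{t^2}{(\sigma+k)^2}\Big)
=\int_0^\infty(1-\cos ty)\,e^{-\sigma y}\dd\nu(y)
\end{equation}
and $\psi'(\sigma)=\int_0^\infty y^2e^{-\sigma y}\dd\nu(y)$. In particular, $D_\sigma(t)$ is nonincreasing in $\sigma$. We also use the bounds $1/\sigma\le\psi'(\sigma)\le2/\sigma$ for $\sigma\ge1$. Finally, Frullani's integral and Wallis's product give
\begin{equation}\label{Wallis}
\int_0^\infty\frac{1-e^{-a}}{1+e^a}\,\frac{\mathrm{d}a}{a}=\sum_{k=1}^\infty(-1)^{k-1}\log\frac{k+1}{k}=\log\frac\pi2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lem2}]
Fix $0<\varepsilon<\frac14$, to be chosen in terms of $\eta$. Implied constants may depend on $\varepsilon$, and $\lambda$ is large in terms of $\varepsilon$. Set
\[
\beta=\lambda^{3/4}\qquad\text{and}\qquad\sigma_j=\lambda+j\beta\quad(j=1,2,3).
\]

\subsubsection*{The multiplier}
Define
\begin{equation}\label{L}
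L(s)=(1-2\varepsilon)\int_0^{1/(\varepsilon\lambda)}\frac{(1-e^{-sy})(1-e^{-(\lambda-s)y})}{1+e^{\lambda y}}\dd\nu(y)
\qquad\text{and}\qquad \Phi(s)=\Gamma(s)\,e^{L(s)}.
\end{equation}
The function $L$ is entire and real on the real axis, with $L(\lambda-s)=L(s)$ and $L(0)=0$. Differentiating under the integral sign and substituting $a=\lambda y$, we find that
\begin{equation}\label{Lprime}
L'(0)=-L'(\lambda)=\kappa+o(1),\qquad\text{where}\quad
\kappa=(1-2\varepsilon)\int_0^{1/\varepsilon}\frac{1-e^{-a}}{1+e^a}\,\frac{\mathrm{d}a}{a},
\end{equation}
and that
\begin{equation}\label{Lhigher}
L''(s)\ll\lambda^{-1},\qquad L'''(s)\ll\lambda^{-2}\qquad\text{for }|\re s|\le2\lambda.
\end{equation}
For real $\sigma$, let
\[
w_\sigma(y)=\frac{e^{-\sigma y}+e^{-(\lambda-\sigma)y}}{1+e^{\lambda y}}=e^{-\sigma y}\,\frac{1+e^{(2\sigma-\lambda)y}}{1+e^{\lambda y}}.
\]
Expanding the product in \eqref{L} gives
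\begin{equation}\label{ReL}
\begin{split}
\re L(\sigma+it)-L(\sigma)&=(1-2\varepsilon)\int_0^{1/(\varepsilon\lambda)}(1-\cos ty)\,w_\sigma(y)\dd\nu(y),\\
-L''(\sigma)&=(1-2\varepsilon)\int_0^{1/(\varepsilon\lambda)}y^2\,w_\sigma(y)\dd\nu(y).
\end{split}
\end{equation}
Suppose that $0<\sigma\le\sigma_3$. Since $\beta=o(\lambda)$, on the range of integration we have
\[
(1-2\varepsilon)\,w_\sigma(y)\le(1-2\varepsilon)\,e^{6\beta y}e^{-\sigma y}\le(1-\varepsilon)\,e^{-\sigma y}.
\]
The two quantities in \eqref{ReL} are therefore at most $(1-\varepsilon)D_\sigma(t)$ and $(1-\varepsilon)\psi'(\sigma)$, respectively. Writing $\ell=\Phi'/\Phi$, we obtain
\begin{equation}\label{damp}
|\Phi(\sigma+it)|\le\Phi(\sigma)\,e^{-\varepsilon D_\sigma(t)}
\qquad\text{and}\qquad
\varepsilon\,\psi'(\sigma)\le\ell'(\sigma)\le\psi'(\sigma)\qquad(0<\sigma\le\sigma_3).
\end{equation}
The terms with $k\le\sigma$ in \eqref{D} give $D_\sigma(t)\ge\frac\sigma2\log\big(1+t^2/(4\sigma^2)\big)$. Hence, by Bernoulli's inequality,
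\begin{equation}\label{Cauchy}
|\Phi(\sigma+it)|\le\frac{\Phi(\sigma)}{1+\varepsilon t^2/(8\sigma)}\qquad(2/\varepsilon\le\sigma\le\sigma_3).
\end{equation}
If $|\sigma|\le\frac12$, then $L(\sigma)=O(1)$, and the symmetry of $L$ shows that
\[
\re L(\sigma+it)-L(\sigma)\le(1-\varepsilon)D_{\lambda-\sigma}(t)\le(1-\varepsilon)D_{1/2}(t)\le(1-\varepsilon)\,\pi|t|/2.
\]
By Stirling's formula and \eqref{damp}, the function $\Phi$ thus decays exponentially as $|t|\to\infty$ in the strip $-\frac12\le\sigma\le\sigma_3$. This justifies all the contour shifts below. Moreover,
\begin{equation}\label{left}
\Phi(-\tfrac12+it)\ll e^{-\varepsilon\pi|t|/2}\qquad\text{uniformly in }\lambda.
\end{equation}

We define $r>0$ by $\log(\pi r^2)=\ell(\sigma_3)$. By \eqref{Lprime} and \eqref{Lhigher}, we have $\ell(\sigma_3)=\log\lambda-\kappa+o(1)$, that is,
\[
r^2=\big(e^{-\kappa}+o(1)\big)\frac{d}{2\pi}.
\]
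By \eqref{Wallis}, $e^{-\kappa}\to2/\pi$ as $\varepsilon\to0$. We may therefore fix $\varepsilon$ so that $r\le(1/\pi+\eta)\sqrt d$ for all large $d$.

\subsubsection*{The functions}
Let $m$ be a real rational function, bounded at infinity, with at most simple poles at $-\beta$ and $\sigma_1$ and no other poles. Then $m^*(s)=m(\lambda-s)$ is of the same kind. For $x\ne0$, define the real radial function
\[
f_m(x)=\frac1{2\pi i}\int_{(\lambda/2)}\Phi(s)\,m(s)\,u^{-s}\dd s,
\]
where $(\sigma)$ denotes the line $\re s=\sigma$. Put $b(m)=\lim_{s\to\sigma_1}(\sigma_1-s)\,m(s)$. Moving the contour to the left and to the right, we get
\begin{align}
f_m(x)&=m(0)+\frac1{2\pi i}\int_{(-1/2)}\Phi(s)\,m(s)\,u^{-s}\dd s,\label{shiftleft}\\
f_m(x)&=b(m)\,\Phi(\sigma_1)\,u^{-\sigma_1}+\frac1{2\pi i}\int_{(\sigma_2)}\Phi(s)\,m(s)\,u^{-s}\dd s.\label{shiftright}
\end{align}
So $f_m$ extends continuously to the origin with $f_m(0)=m(0)$, and $|x|^{d+2\beta}f_m(x)$ is bounded. For $0<\re s<\lambda$, the Fourier transform of the tempered distribution $\Gamma(s)(\pi|x|^2)^{-s}$ is $\Gamma(\lambda-s)(\pi|\xi|^2)^{s-\lambda}$. Pairing with a Schwartz function and using Fubini's theorem and $L(\lambda-s)=L(s)$, we conclude that
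\[
\widehat{f_m}=f_{m^*}.
\]

Now let
\[
p(s)=2-\frac{\beta}{s+\beta},\qquad q(s)=\frac{p(s)}{\sigma_1-s},\qquad h=f_p,\qquad g=f_{q^*}.
\]
Then $\widehat h=f_{p^*}$ and $\widehat g=f_q$. Hence $g$ and $h$ are admissible and (v) holds. Since $h(0)=p(0)=1$ and $g(0)=q(\lambda)\le2/\beta$, we also have (i).

\subsubsection*{Outside the ball}
Suppose that $|x|\ge r$, so that $\log u\ge\ell(\sigma_3)$. By \eqref{damp},
\[
\frac{\Phi(\sigma_2)\,u^{-\sigma_2}}{\Phi(\sigma_1)\,u^{-\sigma_1}}
\le e^{\beta(\ell(\sigma_2)-\ell(\sigma_3))}\le e^{-\varepsilon\beta^2/\sigma_3}\le e^{-\varepsilon\sqrt\lambda/2}.
\]
Each of $p$, $p^*$, $q$, $q^*$ is $O(1)$ on the line $(\sigma_2)$. For these four choices of $m$, it follows from \eqref{Cauchy} and \eqref{shiftright} that
\[
f_m(x)=\Big(b(m)+O\big(\sqrt\lambda\,e^{-\varepsilon\sqrt\lambda/2}\big)\Big)\,\Phi(\sigma_1)\,u^{-\sigma_1},
\]
uniformly for $|x|\ge r$. The coefficients are
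\[
b(p)=0,\qquad b(q^*)=-\frac{\beta}{\sigma_2}\le-\tfrac12\lambda^{-1/4},\qquad b(p^*)=-\beta,\qquad b(q)=p(\sigma_1)\ge1.
\]
For large $\lambda$, the first two give (ii), the third gives (iii), and the fourth gives (iv) for $|\xi|\ge r$.

\subsubsection*{Inside the ball}
Since $1/(\sigma_1-s)=\int_0^1v^{\sigma_1-s-1}\dd v$ on the line $(\lambda/2)$, we have
\[
\widehat g(x)=f_q(x)=\int_0^1h(\sqrt v\,x)\,v^{\sigma_1-1}\dd v.
\]
To finish the proof of (iv), it suffices to show that $h>0$ on $B(r)$ for all large $d$. Suppose not. Then there is a sequence of dimensions $d\to\infty$ and of points $x$ with $0<|x|\le r$ and $h(x)\le0$. By \eqref{damp}, the function $\ell$ increases from $-\infty$ to $\log(\pi r^2)$ on $(0,\sigma_3]$, so $\log u=\ell(\sigma)$ for some $\sigma$ in this interval. After passing to a subsequence, either $\sigma$ stays bounded or $\sigma\to\infty$.

If $\sigma$ stays bounded, then so does $u$, by \eqref{Lprime} and \eqref{Lhigher}, and we may assume that $u\to u_0\ge0$. For fixed $s$, we have $L(s)\to\kappa s$ and $p(s)\to1$. Also $p$ is uniformly bounded on the line $(-\frac12)$. By \eqref{left}, we may apply dominated convergence in \eqref{shiftleft}, which gives
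\[
h(x)\to1+\frac1{2\pi i}\int_{(-1/2)}\Gamma(s)\,(u_0e^{-\kappa})^{-s}\dd s=\exp(-u_0e^{-\kappa})>0,
\]
where the integral is zero if $u_0=0$. This is a contradiction.

If $\sigma\to\infty$, we move the contour defining $h=f_p$ to the line $(\sigma)$. No pole is crossed, since $p$ is holomorphic in the right half-plane. Put $V=\ell'(\sigma)$, so that $\varepsilon/\sigma\le V\le2/\sigma$, and substitute $t=\tau/\sqrt V$. Then
\begin{equation}\label{saddle}
\frac{2\pi\sqrt V\,u^{\sigma}}{\Phi(\sigma)\,p(\sigma)}\,h(x)
=\int_{-\infty}^\infty\frac{\Phi(\sigma+it)\,e^{-it\ell(\sigma)}}{\Phi(\sigma)}\cdot\frac{p(\sigma+it)}{p(\sigma)}\dd\tau.
\end{equation}
On this line, $(\log\Phi)'''=\psi''+L'''\ll\sigma^{-2}$. By Taylor's theorem, the first factor of the integrand is
\[
\exp\big(-\tau^2/2+O(|\tau|^3\sigma^{-1/2})\big).
\]
Since $p(\sigma)\ge1$ and $|p'(s)|\le1/\beta$ for $\re s\ge0$, the second factor is $1+O(|\tau|\lambda^{-1/4})$. By \eqref{Cauchy} and the bound $|p(\sigma+it)|\le3$, the integrand is at most $3/(1+\varepsilon\tau^2/16)$ in modulus. Therefore the right-hand side of \eqref{saddle} tends to $\sqrt{2\pi}$. This again contradicts $h(x)\le0$, and the lemma is proved.
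\end{proof}

\section{Proof of Theorem \ref{thm1}}

The following lemma turns a pair of functions into an inequality of the form \eqref{Ingham}. The case $g=0$ is the argument of \cite{I} and \cite{BKL}.

\begin{lemma}\label{Lem3}
Let $r,R>0$, and let $g$ and $h$ be admissible functions on $\R^d$ such that
\begin{equation}\label{conditions}
h(0)>g(0),\qquad |h(x)|\le-g(x)\ \text{ for }|x|\ge r,\qquad \widehat h(\xi)\le0\ \text{ for }|\xi|\ge R,\qquad \widehat g\ge0.
\end{equation}
Then $R_d\le rR$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be finite and $r$-separated, and write
\[
P(\xi)=\sum_{x\in\Lambda}a_x\,e^{2\pi ix\cdot\xi}\qquad\text{and}\qquad Q(\xi)=\sum_{x\in\Lambda}|a_x|\,e^{2\pi ix\cdot\xi}.
\]
By Fourier inversion and the second condition in \eqref{conditions},
\begin{equation}\label{chain}
\begin{split}
\int_{\R^d}\widehat h\,|P|^2\dd\xi=\sum_{x,y\in\Lambda}a_x\overline{a_y}\,h(x-y)
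&\ge h(0)\sum_x|a_x|^2+\sum_{x\ne y}|a_x||a_y|\,g(x-y)\\
&=\big(h(0)-g(0)\big)\sum_x|a_x|^2+\int_{\R^d}\widehat g\,|Q|^2\dd\xi.
\end{split}
\end{equation}
The last integral is nonnegative, and $\widehat h\le\|h\|_1\,\chi_{B(R)}$. Also $h\ne0$, because $h(0)>g(0)=\int\widehat g\ge0$. Hence
\[
\int_{B(R)}|P|^2\dd\xi\ge\frac{h(0)-g(0)}{\|h\|_1}\sum_x|a_x|^2.
\]
The constant does not depend on $\Lambda$, and a dilation gives \eqref{Ingham} for $1$-separated sets on the ball $B(rR)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\eta<1$. For large $d$, the functions of Lemma \ref{Lem2} satisfy \eqref{conditions} with $R=r$. Lemma \ref{Lem3} gives $R_d\le r^2\le(1/\pi+\eta)^2d$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

The argument never estimates the number of neighbors of an individual point of $\Lambda$. It uses only a bound for the operator norm of the off-diagonal part of the matrix $\big(h(x-y)\big)$, and the positivity of $\widehat g$ shows that this norm is at most $g(0)$.

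\section{The limit of the method}\label{limit}

Lemma \ref{Lem3} leads to the extremal problem of minimizing $rR$. We now solve this problem asymptotically.

\begin{theorem}\label{thm2}
Let $R_d^*$ be the infimum of $rR$ over all $r,R>0$ for which there are admissible functions $g$ and $h$ on $\R^d$ satisfying \eqref{conditions}. Then $R_d^*=(1/\pi^2+o(1))\,d$ as $d\to\infty$.
\end{theorem}

The lower bound rests on a variant of the mass estimate used for Fourier eigenfunctions in \cite{O}. As in that work, the proof applies the maximum principle to a Mellin transform.

\begin{lemma}\label{Lem5}
Fix $0<c<1/\pi$. Uniformly over radial admissible functions $f$ on $\R^d$, as $d\to\infty$ we have
\[
\int_{B(c\sqrt d)}|f(x)|\dd x\le o(1)\,\max\big(\|f\|_1,\|\widehat f\|_1\big).
\]
\end{lemma}

\begin{proof}
We may assume that the maximum equals $1$. Write $f(x)=F(u)$ and
\[
Z_f(s)=\int_0^\infty F(u)\,u^{s-1}\dd u=\Gamma(\lambda)\int_{\R^d}f(x)\,(\pi|x|^2)^{s-\lambda}\dd x\qquad(0<\re s\le\lambda).
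\]
Multiplying the identity $\int f(x)e^{-\pi a|x|^2}\dd x=a^{-\lambda}\int\widehat f(\xi)e^{-\pi|\xi|^2/a}\dd\xi$ by $a^{\lambda-s-1}$ and integrating over $a>0$, we see that
\[
\frac{Z_f(s)}{\Gamma(s)}=\frac{Z_{\widehat f}(\lambda-s)}{\Gamma(\lambda-s)}\qquad(0<\re s<\lambda).
\]
Thus $Z_f/\Gamma$ extends continuously to the closed strip $0\le\re s\le\lambda$, where it grows at most exponentially in $|t|$. On both edges its modulus is at most $e^{D_\lambda(t)}$.

Let $L_0$ and $\Phi_0$ be given by \eqref{L} with $\varepsilon=0$, the integral being taken over $(0,\infty)$. Then $L_0$ is holomorphic for $-\lambda<\re s<2\lambda$, and \eqref{ReL} remains valid. It shows that $\re L_0\ge0$ in the strip $0\le\re s\le\lambda$, and that $\re L_0=D_\lambda(t)$ on both edges. The Phragm\'en--Lindel\"of principle, applied to $e^{-L_0}Z_f/\Gamma$, yields
\begin{equation}\label{PL}
|Z_f(s)|\le|\Phi_0(s)|\qquad(0<\re s\le\lambda).
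\end{equation}

Fix $\theta$ with $\pi^2c^2<\theta<1$, and let $\sigma=\theta\lambda$. The difference
\[
e^{-\sigma y}-w_\sigma(y)=e^{-\sigma y}\,\frac{1-e^{-2(1-\theta)\lambda y}}{1+e^{-\lambda y}}
\]
is positive, and it is at least $c_1\lambda y$ for $y\le1/\lambda$, where $c_1=c_1(\theta)>0$. Since $\mathrm{d}\nu(y)\ge y^{-2}\dd y$, it follows that
\[
\log\frac{\Phi_0(\sigma)}{|\Phi_0(\sigma+it)|}\ge c_1\lambda\int_0^{|t|/\lambda}\frac{1-\cos v}{v}\dd v.
\]
The last integral is nonnegative, and it equals $\log(|t|/\lambda)+O(1)$ for $|t|\ge\lambda$. Hence $\int|\Phi_0(\sigma+it)|\dd t\ll\lambda\,\Phi_0(\sigma)$ for large $\lambda$. By \eqref{PL} and Mellin inversion, $F(u)\ll\lambda\,\Phi_0(\sigma)\,u^{-\sigma}$. With $U=2\pi c^2\lambda$, we obtain
\begin{equation}\label{mass}
\int_{B(c\sqrt d)}|f(x)|\dd x=\frac1{\Gamma(\lambda)}\int_0^U|F(u)|\,u^{\lambda-1}\dd u\ll_\theta\frac{\Phi_0(\sigma)}{\Phi_0(\lambda)}\,U^{\lambda-\sigma}.
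\end{equation}
On $[\sigma,\lambda]$, the function $\psi$ is increasing and $L_0'$ is decreasing. On this interval, by \eqref{Wallis} and dominated convergence,
\[
\frac{\Phi_0'}{\Phi_0}\ge\psi(\sigma)+L_0'(\lambda)=\log\frac{2\theta\lambda}{\pi}+o(1).
\]
The right-hand side of \eqref{mass} is therefore at most $\big(\pi^2c^2/\theta+o(1)\big)^{(1-\theta)\lambda}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The upper bound follows from Lemma \ref{Lem2}. For the lower bound, fix $0<c<1/\pi$ and suppose that \eqref{conditions} holds with $rR\le c^2d$. Averaging over rotations preserves \eqref{conditions}, so we may assume that $g$ and $h$ are radial. After a dilation, we may also assume that $r=R\le c\sqrt d$.

Let $M>0$ be the largest of the $L^1$-norms of $g$, $h$, $\widehat g$ and $\widehat h$. If $d$ is large in terms of $c$, then Lemma \ref{Lem5} shows that each of these four functions has $L^1$-norm at most $M/4$ on $B(r)$. Since $\int g=\widehat g(0)\ge0$, we have
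\[
\int_{|x|>r}|h|\le\int_{|x|>r}|g|\le\int_{B(r)}g\le\frac M4.
\]
Since $\|\widehat g\|_1=g(0)<h(0)=\int\widehat h$, we also have
\[
\|\widehat g\|_1+\int_{|\xi|>r}|\widehat h|\le\int_{B(r)}\widehat h\le\frac M4.
\]
All four norms are then at most $M/2$, which is a contradiction.
\end{proof}

\section{The covering radius of a dual lattice}\label{lattices}

For a lattice $\Lambda\subset\R^d$ of full rank, let $\lambda_1(\Lambda)$ be the length of a shortest nonzero vector, let $\mu(\Lambda)$ be the covering radius, and let $\Lambda^*$ be the dual lattice. Banaszczyk's method \cite{B} gives $\lambda_1(\Lambda)\,\mu(\Lambda^*)\le(1/(2\pi)+o(1))\,d$, and the constant was lowered to $0.1275$ in \cite{AS}. For lattices, the proof of Theorem \ref{thm1} takes the following form.

\begin{theorem}\label{thm3}
Uniformly over lattices $\Lambda\subset\R^d$ of full rank, as $d\to\infty$ we have
\[
\lambda_1(\Lambda)\,\mu(\Lambda^*)\le\Big(\frac1{\pi^2}+o(1)\Big)d.
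\]
\end{theorem}

\begin{proof}
Take $g$, $h$ and $r$ from Lemma \ref{Lem2} with $0<\eta<1$, and dilate $\Lambda$ so that $\lambda_1(\Lambda)=r$. By Lemma \ref{Lem2} (v), Poisson summation applies to both functions. For every $\xi\in\R^d$, we get
\[
\frac1{\det\Lambda}\sum_{v\in\Lambda^*}\widehat h(\xi+v)=\sum_{x\in\Lambda}h(x)\,e^{-2\pi ix\cdot\xi}
\ge h(0)-g(0)+\sum_{x\in\Lambda}g(x)
\ge1-\eta+\frac1{\det\Lambda}\sum_{v\in\Lambda^*}\widehat g(v)>0.
\]
By Lemma \ref{Lem2} (iii), some $v\in\Lambda^*$ satisfies $|\xi+v|<r$. Hence $\mu(\Lambda^*)\le r$, and the product is at most $(1/\pi+\eta)^2d$.
\end{proof}

\section{Examples}\label{examples}

In the examples below, $\eta>0$ is fixed and $d$ is large in terms of $\eta$ only.

\begin{example}
Let $\Lambda\subset\R^d$ be $\delta$-separated, possibly infinite, and suppose that $\delta R\ge(1/\pi^2+\eta)\,d$. Then for every $(c_x)\in\ell^2(\Lambda)$ there is a continuous $f\in L^2(\R^d)$, with Fourier transform supported in $B(R)$, such that $f(x)=c_x$ for all $x\in\Lambda$. Indeed, by Theorem \ref{thm1}, the functional $\sum a_xe^{2\pi ix\cdot\xi}\mapsto\sum a_xc_x$ on finite sums is bounded in the norm of $L^2(B(R))$. It is therefore given by integration against an element of this space, which we take to be $\widehat f$.
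\end{example}

\begin{example}
Let $0<\delta\le1$, and let $X$ be a finite subset of the torus $\R^d/\Z^d$ whose points are at Euclidean distance at least $\delta$ from one another. If $\delta N\ge(1/\pi^2+\eta)\,d$, then the Vandermonde matrix
\[
\big(e^{2\pi ik\cdot x}\big),\qquad k\in\Z^d,\quad|k|\le N,\quad x\in X,
\]
has rank $|X|$. To see this, dilate the functions of Lemma \ref{Lem2} so that \eqref{conditions} holds with $r=\delta$ and $R=N$, and repeat \eqref{chain} with their periodizations. This gives
\[
\sum_{|k|\le N}\widehat h(k)\,\Big|\sum_{x\in X}a_x\,e^{2\pi ik\cdot x}\Big|^2\ge\big(h(0)-g(0)\big)\sum_{x\in X}|a_x|^2.
\]
\end{example}

\end{document}
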